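# One VAR for Every Horizon: The Price of Coherence in Forecasting and IRF Estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** When a vector autoregression (VAR) may be misspecified, researchers often abandon the single model and use a different estimator for each horizon and loss function. This paper bounds what keeping a single model costs. For forecasting, it costs almost nothing. Given $K$ task-specific estimators of linear forecast rules, I construct one VAR whose iterated forecasts match the best of them on every task. The regret is of order $\log K/T$, up to a logarithmic factor and the scale of the loss. Misspecification need not be local, and the number of series $n$ may exceed the sample size $T$. Requiring the same VAR to match the best estimators of impulse response functions (IRFs) adds a term of order $(n/T)^2$, again up to logarithms. Lower bounds show that neither term can be removed in general. In large dense systems, the single VAR attains the risk of an oracle that chooses estimator type, shrinkage, and lag length separately for each task. (JEL C32, C52, C53, C55)

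## 1 Introduction

A VAR answers many questions with one set of coefficients. Its one-step equation determines the forecast at every horizon and the response to every shock, so the answers cannot contradict one another. The same feature makes it fragile, because an error in the one-step equation spreads to all of them. The usual remedy is a separate regression for each horizon, called a direct forecast or a local projection (LP), each with its own lag length and degree of shrinkage.

González-Casasús and Schorfheide (2025), henceforth GCS, describe these practices as model-driven and task-based workflows. For DGPs within $T^{-1/2}$ of a finite-order VAR, they derive asymptotically unbiased risk estimates, PC and IRFC, that select an estimator for each task. In their simulations, task-based selection often beats a single Bayesian VAR under misspecification.

Two questions remain. GCS explain that with fixed $n$ their criteria do not attain the risk of an oracle, and they leave growing $n$ to future work. More fundamentally, it is not known whether coherence has to be given up at all. A standard Bayesian VAR may lose to task-specific estimators while some other VAR does not.

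The analysis starts from a change of coordinates. As a constraint on regression coefficients, coherence is nonlinear: in a VAR(1), the $h$-step coefficient must equal $\Phi^h$. In terms of autocovariances the problem is convex. The admissible autocovariances form a convex set, each point of the set defines a VAR, and the mean squared error of every linear forecast is linear in the true point.

There are four findings.

1. Any collection of horizon-specific forecast rules is dominated by the iterated forecasts of one VAR, for any prespecified weighting of the tasks. The VAR solves a concave program, and the improvement holds in every sample, up to $O(T^{-2})$ (Theorem 1).
2. The weighting need not be known. Using a validation sample, one VAR matches the best competitor on each forecasting task separately. The bound needs four moments and depends on $n$ only through $\log n$ and the scale of the loss (Theorem 2).
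3. The same VAR can also match the best IRF estimators, at an extra cost of $(n/T)^2$ up to logarithms (Theorem 3). For growing $n$, this gives oracle efficiency relative to the full-sample shrinkage estimators of GCS (Corollary 1).
4. Both costs are real (Theorem 4). In particular, when $n$ is a large multiple of $T$, one VAR can serve all forecasting tasks with vanishing regret, but no VAR can always serve one forecasting task and one IRF task together.

The paper draws on three literatures. The first compares direct and iterated forecasts; see Bhansali (1996), Ing (2003), Schorfheide (2005), Marcellino, Stock, and Watson (2006), and Somalwar et al. (2026). These studies rank or select among given estimators. Theorem 1 is closer to de Finetti's (1974) argument that incoherent forecasts are dominated, in the maximum entropy form of Grünwald and Dawid (2004). It also resembles the reconciliation of forecasts under linear constraints (van Erven and Cugliari, 2015).

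The second literature concerns LPs and VARs. The two agree in population (Plagborg-Møller and Wolf, 2021) but trade off bias and variance in samples (Li, Plagborg-Møller, and Wolf, 2024). Chen, Pesavento, and Vonnak (2026) and Nemtyrev and Boldea (2026) combine them. My treatment of IRFs uses the double robustness of LPs established by Montiel Olea et al. (2026). The mechanism behind my second lower bound is a dynamic form of the regularization-induced confounding described by Hahn et al. (2018).

The third literature, in machine learning, seeks one predictor for many losses, and my algorithm borrows its architecture. Chernov and Vovk (2009) show that defensive forecasting competes with experts who each use their own mixable proper loss, at logarithmic cost. Gopalan et al. (2022) and Okoroafor, Kleinberg, and Kim (2025) develop the related notion of omniprediction. Farina and Perdomo (2026) combine an online learner with a solver for expected variational inequalities, as I do. Kim et al. (2026) treat several horizons by solving a separate problem for each. To my knowledge, none of this work requires the answers to come from one dynamic model. Nor does it cover IRFs, whose loss is not a proper scoring rule. That distinction produces the $(n/T)^2$ term.

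Section 2 describes the DGP and the tasks. Section 3 constructs the VAR and bounds its risk. Section 4 gives the lower bounds, and Section 5 concludes. Proofs are in the Supplement.

## 2 Tasks and VARs

Throughout, $\|\cdot\|$ is the operator norm, $\|\cdot\|_F$ is the Frobenius norm, $\langle A,B\rangle_W=\operatorname{tr}(WAB')$, and $\|A\|_W^2=\langle A,A\rangle_W$. Constants $c,C,C_0,C_1,\ldots$ depend only on the numbers $(\kappa,\rho,\nu)$ introduced next, unless stated otherwise.

### 2.1 DGP

The $n\times1$ process $y_t$ is strictly stationary with mean zero and autocovariances $\Gamma_j=\mathbb E y_ty_{t-j}'$. It is observed for $t=1,\ldots,T$. The symbol $\mathbf y$ denotes any finite stack of consecutive observations.

**Assumption 1.** *There are known constants $\kappa\ge1$, $\rho\in(0,1)$, and $\nu\ge1$ such that:*

*(i) $\kappa^{-1}I\preceq\sum_j\Gamma_je^{-\mathrm ij\omega}\preceq\kappa I$ for all $\omega$, and $\|\Gamma_j\|\le\kappa\rho^{|j|}$.*

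*(ii) The total variation distance $\beta(j)$ between the joint law of $(y_t)_{t\le0}$ and $(y_t)_{t\ge j}$ and the product of their marginal laws is at most $\nu n\rho^j$.*

*(iii) $\mathbb E(a'\mathbf y)^4\le\nu^2\|a\|^4$ for all $a$.*

The process may be nonlinear and conditionally heteroskedastic. It need not be sparse or close to a VAR of any given order. Geometric decay is, however, stronger than the summability condition of GCS. The spectral bounds exclude unit roots and pervasive factors.

The IRF results also require concentration of quadratic forms.

**Assumption 2.** *For all matrices $M$ and all $x>0$,*
$$\mathbb P\big\{|\mathbf y'M\mathbf y-\mathbb E\mathbf y'M\mathbf y|>\nu(\|M\|_F\sqrt x+\|M\|x)\big\}\le2e^{-x}.$$

This holds for linear processes with bounded spectral density that are driven by independent, uniformly sub-Gaussian coordinates (Rudelson and Vershynin, 2013). For Gaussian processes, Assumption 1(i) implies all the other conditions; see Section A.1.

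### 2.2 Losses and Benchmarks

Let $H$ be the largest horizon and $q$ the largest lag length used by a competing forecast. Set
$$p=\max\{q,\lceil C_0\log(nT)\rceil\},\qquad \ell=p+H+1,\qquad X_t=(y_t',\ldots,y_{t-p+1}')',$$
where $C_0$ is fixed in Lemma A-2. I assume that $\ell\le T$. Each task has a horizon $1\le h\le H$ and a weight matrix $W\succeq0$ with $\|W\|=1$.

**Forecasting Tasks.** An answer to the task $\tau=(h,W)$ is a matrix $A$, which defines the forecast $AX_t$. Let $P_t$ be the linear projection on $y_t,y_{t-1},\ldots$. The loss is
$$L_\tau(A)=\mathbb E\|AX_t-P_ty_{t+h}\|_W^2,$$
with $A$ held fixed. As in GCS, an estimated rule is thus evaluated on an independent copy of the process. Put $r_\tau=\operatorname{tr}W$.

**IRF Tasks.** Let $y_t=\sum_{j\ge0}\Theta_j\epsilon_{t-j}$ be the Wold representation, with $\Theta_0=I$ and innovation variance $\Sigma$. Let $J$ consist of the first rows of $I_n$, and let $\Xi$ be a known matrix with $\|\Xi\|=1$. The target and loss of the task $\tau=(h,W,J,\Xi)$ are
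$$\theta_\tau=\Theta_h\Sigma J'(J\Sigma J')^{-1}\Xi,\qquad L_\tau(A)=\|A-\theta_\tau\|_W^2.\tag{1}$$
The choice $J=I$ gives the target $\Theta_h\Xi$ of GCS. If $J$ has $i$ rows and $\Xi=e_i$, the target is the response to the $i$th recursively identified shock, scaled to unit impact. Put $r_\tau=\min\{\operatorname{tr}W,\|\Xi\|_F^2\}$.

In both cases $1\le r_\tau\le n$, and for every conformable matrix $Q$,
$$\|Q\|_W^2\le r_\tau\|Q\|^2\ \text{ (forecasts)},\qquad \|Q\Xi\|_W^2\le r_\tau\|Q\|^2\ \text{ (IRFs)}.\tag{2}$$

**Coherent Answers.** A VAR $\Phi$, understood to include its innovation variance, gives an answer $A_\tau(\Phi)$ to every task. Forecasts are obtained by iteration and IRFs by applying (1) to the VAR. Write $L_\tau(\Phi)=L_\tau(A_\tau(\Phi))$. The risk of an estimated VAR is $\mathcal R_\tau(\hat\Phi)=\mathbb EL_\tau(\hat\Phi)$.

**Benchmarks.** Split the data into a training sample $y_1,\ldots,y_{T_0}$ and a validation sample of size $T_v=T-T_0$. Benchmark $k=1,\ldots,K$ consists of a task $\tau(k)$ and an answer $A_k$, which may be any function of the training sample. Examples are Bayesian VARs, shrinkage LPs, the lasso, and the estimators selected by PC or IRFC. Define
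$$L_\tau^*=\min_{k:\,\tau(k)=\tau}L_\tau(A_k),\qquad \mathcal R_\tau^*=\mathbb EL_\tau^*.$$
This oracle knows the DGP, chooses anew in every sample, and is not required to be coherent. The *regret* of $\hat\Phi$ on task $\tau$ is $\mathcal R_\tau(\hat\Phi)-\mathcal R_\tau^*$.

### 2.3 From Autocovariances to a VAR

Call $Y_t=(y_{t+H}',\ldots,y_{t-p}')'$ a window, and let $G_*=\mathbb EY_tY_t'$. Let $\mathcal G$ be the set of symmetric block Toeplitz $n\ell\times n\ell$ matrices $G$ whose blocks $G_j$ satisfy
$$\kappa^{-1}I\preceq G\preceq\kappa I,\qquad\|G_j\|\le\kappa\rho^{|j|}.$$
This set is convex and compact, and it contains $G_*$. For $G\in\mathcal G$, let $\Phi(G)$ be the Yule–Walker VAR($p$) computed from $G$. It is stable (Whittle, 1963).

Each task is tied to a regression of $y_{t+h}=U_\tau Y_t$ on $Z_t=S_\tau Y_t$, where $U_\tau$ and $S_\tau$ are selection matrices. For forecasts $Z_t=X_t$, and for IRFs $Z_t=((Jy_t)',X_{t-1}')'$. Define
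$$\Omega_\tau(G)=S_\tau GS_\tau',\qquad B_\tau(G)=U_\tau GS_\tau'\Omega_\tau(G)^{-1},\qquad E_\tau(G)=U_\tau-B_\tau(G)S_\tau.$$
These are the regressor variance, the coefficient, and the residual map implied by $G$. With $\tilde\Xi=(\Xi',0)'$, set
$$(a_\tau(G),\Lambda_\tau(G))=\begin{cases}(B_\tau(G),\ I)&\text{for forecasts},\\ (B_\tau(G)\tilde\Xi,\ \tilde\Xi'\Omega_\tau(G)^{-1})&\text{for IRFs}.\end{cases}$$
Lemma A-2 shows that the direct answer $a_\tau(G)$ is within $C(nT)^{-2}$ of the answer of the VAR $\Phi(G)$. It therefore suffices to choose one $G$.

## 3 Model Determination

### 3.1 Forecasting with Given Task Weights

Suppose that each of finitely many forecasting tasks has an answer $A_\tau$ and a weight $\mu_\tau\ge0$, with $\sum_\tau\mu_\tau=1$. No sample split is needed here, so the $A_\tau$ may use all the data. Define
$$MSE_\tau(A;G)=\operatorname{tr}\big[W(U_\tau-AS_\tau)G(U_\tau-AS_\tau)'\big].$$
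Let $G^\circ$ maximize over $\mathcal G$ the concave function
$$\Psi(G)=\sum_\tau\mu_\tau\Big[\min_BMSE_\tau(B;G)-MSE_\tau(A_\tau;G)\Big].$$
Thus $G^\circ$ is the autocovariance structure under which the given answers are closest to optimal.

**Theorem 1.** *Let $\Phi^\circ=\Phi(G^\circ)$. For every DGP that satisfies Assumption 1(i) and every value of the $A_\tau$,*
$$\sum_\tau\mu_\tau L_\tau(\Phi^\circ)\le\sum_\tau\mu_\tau L_\tau(A_\tau)-\frac1{2\kappa}\sum_\tau\mu_\tau\|A_\tau-A_\tau(\Phi^\circ)\|_W^2+\frac C{T^2}.$$

For a loss that aggregates over horizons, direct forecasts can therefore always be replaced by iterated ones. The guaranteed gain grows with their incoherence. The theorem does not protect individual horizons, which is the purpose of the next construction.

### 3.2 Step-by-Step Construction

Each benchmark acts as a specification test of a proposed $G$. With $\tau=\tau(k)$, define
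$$\Delta_k(G)=A_k-a_\tau(G),\qquad D_k(G)=\|\Delta_k(G)\|_W^2,\qquad M_k(G)=E_\tau(G)'W\Delta_k(G)\Lambda_\tau(G)S_\tau.$$
The statistic $Y_t'M_k(G)Y_t$ measures whether the residual of the model lines up with the change that benchmark $k$ recommends. The normal equations $E_\tau(G)GS_\tau'=0$ give
$$\operatorname{tr}[M_k(G)G]=0.\tag{3}$$
So every model passes every test if its own autocovariances are the true ones.

The inputs are a convex compact set $\mathcal C\subseteq\mathcal G$ and scales $\sigma_\tau$, both specified below. Put
$$\eta_k=\frac1{4\kappa\sigma_\tau^2},\qquad v_k(G)=\tfrac12\eta_k^2\sigma_\tau^2D_k(G),\qquad \varphi(x)=1+x+\tfrac12x^2.$$
The function $\varphi$ is borrowed from Catoni (2012). Let $\Pi$ be the Frobenius projection on $\mathcal C$. Assume that $T_v\ge3\ell$.

1. Cut the validation sample into $N=\lfloor T_v/(3\ell)\rfloor$ consecutive segments of length $3\ell$. Discard the first $\ell$ observations of each. Let $\hat G_i$ be the average of $Y_tY_t'$ over the first $\ell$ windows in the rest of segment $i$.

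2. Set $w_{k,1}=1/K$ and $N'=nT^2$. For $i=1,\ldots,N$:

   (a) Define
   $$V_i(G)=\sum_k\frac{w_{k,i}}{\sum_{k'}w_{k',i}}\,\frac{\eta_kM_k(G)}{1+v_k(G)}.$$
   Start at $G_{i,1}=\Pi(I)$ and compute $G_{i,j+1}=\Pi\big(G_{i,j}+T^{-1}V_i(G_{i,j})\big)$ for $j=1,\ldots,N'$.

   (b) Update the weights:
   $$w_{k,i+1}=w_{k,i}\,\frac1{N'}\sum_{j=1}^{N'}\frac{\varphi\big(\eta_k\operatorname{tr}[M_k(G_{i,j})\hat G_i]\big)}{1+v_k(G_{i,j})}.$$

3. Let $G^\dagger$ be a uniform draw from $\{G_{i,j}:i\le N,\ j\le N'\}$, and let $\bar G$ be the mean of these matrices. The *drawn VAR* is $\Phi^\dagger=\Phi(G^\dagger)$ and the *averaged VAR* is $\bar\Phi=\Phi(\bar G)$.

Step 2(a) finds models that pass the weighted test on average, whichever element of $\mathcal C$ is true. Step 2(b) moves weight toward the tests that these models fail on new data. The procedure uses polynomially many convex projections. It is designed for the proofs, and I make no claim about its speed in practice.

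### 3.3 Forecasting at All Horizons

**Theorem 2.** *Suppose that Assumption 1 holds and all tasks are forecasting tasks. Use $\mathcal C=\mathcal G$ and $\sigma_\tau^2=C_1r_\tau$, with $C_1$ large enough. Then for every task,*
$$\mathcal R_\tau(\Phi^\dagger)\le\mathcal R_\tau^*+C\,\frac{r_\tau\,\ell\log(eK)}{T_v}.$$

The constant in front of the oracle risk is one, and $C$ does not depend on the horizon. If $H$ and $q$ are at most logarithmic, then $\ell\asymp\log(nT)$. The $n^2p$ coefficients of the VAR do not appear in the bound.

The theorem also covers a continuum of losses. Include the $nH$ tasks with $W=e_ie_i'$. Because losses are linear in $W$, the same VAR then satisfies the bound for every diagonal $W$, against an oracle that chooses separately for each variable.

The risk of $\Phi^\dagger$ averages over the draw in Step 3 as well as over the data. By convexity, the bound also holds for the mean of the forecasts of all $NN'$ VARs. The next theorem provides a single VAR that involves no draw.

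### 3.4 IRF Estimation

Let $\tilde G$ be the average of $Y_tY_t'$ over all windows in the training sample. Define
$$\delta^2=\frac{n\ell^2}{T_0},\qquad \mathcal C=\{G\in\mathcal G:\|G-\tilde G\|\le22\nu\delta\},\qquad b_\tau=\frac{(1+r_\tau\ell\delta^2)\log(eK)}{T_v}.$$
If this set is empty, use $\mathcal C=\{I\}$.

**Theorem 3.** *Suppose that Assumptions 1 and 2 hold and $\delta\le1$. Use the set $\mathcal C$ above and $\sigma_\tau^2=C_1(\ell^{-1}+r_\tau\delta^2)$, with $C_1$ large enough. For any collection of forecasting and IRF tasks:*

*(i) The drawn VAR satisfies*
$$\mathcal R_\tau(\Phi^\dagger)\le\mathcal R_\tau^*+\begin{cases}Cb_\tau&\text{for every forecasting task},\\ C(b_\tau+r_\tau\delta^4)&\text{for every IRF task}.\end{cases}$$

*(ii) The averaged VAR satisfies, for every task,*
$$\mathcal R_\tau(\bar\Phi)^{1/2}\le(\mathcal R_\tau^*)^{1/2}+C(b_\tau+r_\tau\delta^4)^{1/2}.$$

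When $r_\tau\ell\delta^2\le1$, the forecasting regret is $C\log(eK)/T_v$, with no further logarithmic factor.

The extra term for IRFs arises because the test uses the model's innovation in place of the true one. The resulting bias is a product of two errors of order $\delta$. GCS note that it is unclear how to evaluate IRF estimates on a hold-out sample. The statistic $\operatorname{tr}[M_k(G)\hat G_i]$ does so, up to this bias.

### 3.5 Shrinkage Estimators with Growing $n$

The benchmarks so far use $T_0$ observations. For the estimators of GCS, the comparison extends to the full sample. These estimators have the form
$$\hat B=B_0+(\hat C-B_0\hat\Omega)(\hat\Omega+\lambda P)^{-1}.\tag{4}$$
Here $\hat C$ and $\hat\Omega$ are the sample second moments in a regression of $y_{t+h}$ on at most $q$ lags. The prior mean $B_0$, the precision $P\succeq0$, and $\lambda\ge0$ are nonrandom. The direct estimator uses horizon $h$, and the iterated estimator iterates the fit for $h=1$. IRF estimates, with $J=I$, multiply the first $n\times n$ block by $\Xi$.

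Take a finite menu of such estimators for each task, with $\|B_0\|\le\kappa$ and $K\le T^\kappa$ in total. Let $\mathcal R_\tau^{\rm or}$ be the expected smallest loss in the menu when every estimator uses all $T$ observations.

**Corollary 1.** *Suppose that Assumptions 1 and 2 hold, $n\ge4$, and $n\log^3T\le cT$. Apply the procedure of Theorem 3 to the training-sample versions of the estimators, with $T_v=\lfloor T/\sqrt n\rfloor$. Then for every task,*
$$\mathcal R_\tau(\bar\Phi)^{1/2}\le(\mathcal R_\tau^{\rm or})^{1/2}+C\sqrt{r_\tau}\left(\frac{n^{1/4}\log T}{\sqrt T}+\frac{n\log^2T}T\right).$$
*Here $c$ and $C$ also depend on $H$ and $q$.*

Suppose that $\mathcal R_\tau^{\rm or}$ is at least of order $r_\tau n/T$. This is the order of the least squares variance for a forecast, or for the responses of all variables to one shock. It describes dense systems, in which shrinkage improves the constant but not the rate. Then, for fixed $H$ and $q$,
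$$\limsup\ \frac{\mathcal R_\tau(\bar\Phi)}{\mathcal R_\tau^{\rm or}}\le1\qquad\text{whenever}\qquad\log^4T\ll n\ll T/\log^4T.$$
This is the oracle property that GCS find unavailable for fixed $n$. One nonrandomized VAR attains it for all such tasks at once.

## 4 Optimality

In the examples below each task has only one benchmark. A task-based workflow has nothing to select and incurs zero regret. The bounds therefore isolate the cost of coherence.

Let $\mathcal P$ be the set of Gaussian VARs of order at most two, with $\Sigma=I$, that satisfy Assumptions 1 and 2 with $(\kappa,\rho,\nu)=(4,1/2,8)$.

**Theorem 4.** *In each part, the bound holds for every estimated VAR $\hat\Phi$ of any order, randomized or not, based on all $T$ observations.*

*(i) If $n\ge3$ and $\log(n-1)\le T/4$, there are $K=n$ forecasting tasks with nonrandom benchmarks such that*
$$\sup_{\mathcal P}\max_\tau\big[\mathcal R_\tau(\hat\Phi)-\mathcal R_\tau^*\big]\ge\frac{\log(n-1)}{16T}.$$

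*(ii) If $0\le T_0\le T$ and $n>800(T_v+2)$, there are one forecasting task and one IRF task, both with $r_\tau=1$, and benchmarks for them with $q=3$, such that*
$$\sup_{\mathcal P}\max_\tau\big[\mathcal R_\tau(\hat\Phi)-\mathcal R_\tau^*\big]\ge c\min\{1,n/T\}^2.$$

Part (i) matches Theorem 3 up to a constant when $T_v\asymp T$ and $n^2\ell^3\le T$.

Part (ii) allows $T_v=0$, so it always applies to full-sample benchmarks in large systems. It matches Theorem 3 up to logarithms when $T_v$ is a small multiple of $n$, $n\ge T^{2/3}$, and $\delta\le1$. For $n>800(T+2)$ one may take $T_0=0$. The benchmarks are then a fixed univariate autoregression and the zero IRF, and the regret is bounded away from zero. In the same dimension, the regret in Theorem 2 vanishes for tasks with bounded $r_\tau$, provided that $\ell\log(eK)=o(T_v)$.

The reason for part (ii) is as follows. One variable depends on a persistent combination of many others, with weights that cannot be estimated well. Its own lag carries information about that combination, so a good forecast rule loads on it. The true response of the variable to its own shock is zero. A VAR must use the same coefficient for both purposes. This supports the advice of GCS against choosing an IRF estimator by forecast performance.

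Two qualifications apply. The lower bounds concern forecast rules evaluated on new data, not a forecast at the single origin $T$. Also, I do not know whether the term $\delta^4$ in Theorem 3(i) can be removed when $T_v$ is much larger than $n$.

## 5 Conclusion

Misspecification does not force a forecaster to choose between one model and accuracy at each horizon. A suitably estimated VAR matches any given collection of task-specific linear forecasts at a cost that is logarithmic in their number. A conflict does exist between forecasting and IRF estimation. It is of second order when $n/T$ is small, and it can be of first order when $n$ exceeds $T$. The results are theoretical and assume known bounds on persistence. Faster algorithms, adaptation to those bounds, and unit roots remain open.

# Supplement

## A Proofs and Derivations

### A.1 Preliminaries

Task subscripts are dropped where possible. Write $B_*=B(G_*)$, $\Omega_*=\Omega(G_*)$, and $a_*=a(G_*)$. Define the finite-lag loss
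$$L^p(A)=\begin{cases}\operatorname{tr}[W(A-a_*)\Omega_*(A-a_*)']&\text{for forecasts},\\ \|A-a_*\|_W^2&\text{for IRFs}.\end{cases}$$
I repeatedly use the fact that a block matrix whose $(i,j)$ block has norm at most $c_{i-j}$ has norm at most $\sum_lc_l$.

**Lemma A-1.** *There is a $\rho_1\in(\rho,1)$, depending only on $(\kappa,\rho)$, such that for every $G\in\mathcal G$ and every task, the block of $B(G)$ that multiplies lag $j$ has norm at most $C\rho_1^j$. The same bound holds for the true projection on the infinite past. In particular, $\|B(G)\|\le C$ and $\|E(G)\|\le C$.*

**Proof.** The argument is that of Combes and Thomas (1973). Choose $\alpha>0$ with
$$e^\alpha\rho<1,\qquad \sum_{l\in\mathbb Z}\kappa\rho^{|l|}(e^{\alpha|l|}-1)\le\frac1{2\kappa}.$$
Let $Q$ be the diagonal matrix that multiplies regressors dated $t-j$ by $e^{\alpha j}$. Then $\|Q^{-1}\Omega Q-\Omega\|\le1/(2\kappa)$. Since $\Omega\succeq\kappa^{-1}I$, the inverse of $Q^{-1}\Omega Q$ has norm at most $2\kappa$.

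The normal equations give $(BQ)(Q^{-1}\Omega Q)=UGS'Q$. The right side has norm at most $\sum_{j\ge0}\kappa\rho^je^{\alpha j}$. Hence $\|BQ\|\le C$, which is the claim with $\rho_1=e^{-\alpha}$.

For the true process, this argument applies to any finite number of lags. As that number grows, the projections converge in $L^2$. By the lower spectral bound, their coefficients converge too. ∎

**Lemma A-2.** *Let $C_0=\max\{5,5/\log(1/\rho_1)\}$. For every task and every $G\in\mathcal G$:*

*(i) $\|A_\tau(\Phi(G))-a(G)\|\le C(nT)^{-2}$.*

*(ii) $|L(A)^{1/2}-L^p(A)^{1/2}|\le C\sqrt n\,(nT)^{-2}$ for every $A$.*

*(iii) $L(\Phi(G))$ and $L^p(a(G))$ are at most $C_2r$, and they differ by at most $C/T^2$.*

**Proof.** (i) Treat the window as a random vector with covariance $G$. Let $\Phi_1,\ldots,\Phi_p$, $\Sigma_G$, $F$, and $\Theta_j^G$ be the coefficients, innovation variance, companion matrix, and MA coefficients of $\Phi(G)$. As a Schur complement, $\Sigma_G\succeq\kappa^{-1}I$.

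Let $\Omega_X=\operatorname{Var}(X_t)$. Since $FX_t$ is the projection of $X_{t+1}$ on $X_t$, we have $F\Omega_XF'\preceq\Omega_X$. Therefore $\|\Theta_j^G\|\le\|F^j\|\le\kappa$ for all $j$.

For $t\le s\le t+H$, put $u_s=y_s-\sum_i\Phi_iy_{s-i}$. It is uncorrelated with $y_{s-1},\ldots,y_{s-p}$. For $j>p$, Lemma A-1 gives
$$\|\operatorname{Cov}(u_s,y_{s-j})\|=\Big\|G_j-\sum_{i=1}^p\Phi_iG_{j-i}\Big\|\le C\ell\rho_1^p.$$
So the covariance of $u_s$ with the vector of all earlier entries of the window has norm at most $C\ell^2\rho_1^p$.

For a forecasting task,
$$y_{t+h}=A_\tau(\Phi(G))X_t+\sum_{j<h}\Theta_j^Gu_{t+h-j}.$$
Projecting on $X_t$ gives $\|B(G)-A_\tau(\Phi(G))\|\le C\ell^3\rho_1^p$.

For an IRF task, the Frisch–Waugh–Lovell theorem gives $a(G)=\operatorname{Cov}(y_{t+h},u_t)J'(J\Sigma_GJ')^{-1}\Xi$. Now $y_{t+h}$ equals $\sum_{j\le h}\Theta_j^Gu_{t+h-j}$ plus a linear function of $X_{t-1}$, and $u_t$ is a linear map of norm at most $C$ of entries dated $t$ or earlier. Hence
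$$\|\operatorname{Cov}(y_{t+h},u_t)-\Theta_h^G\Sigma_G\|\le C\ell^3\rho_1^p.$$
In both cases the claim follows from $\ell\le T$ and $\rho_1^p\le(nT)^{-5}$.

(ii) Fix a unit vector $e$ and project $e'y_{t+h}$ on $Z_t$ and all earlier observations. By Lemma A-1, dropping the earlier observations from this projection changes it by at most $C\rho_1^p$ in $L^2$. The projection on $Z_t$ alone is at least as close to it as this truncation.

This proves (ii) for forecasts, by the triangle inequality. For IRFs, the lower spectral bound turns it into a bound $C\rho_1^p$ on the difference between the two coefficients on $Jy_t$. By the Wold representation, the coefficient in the infinite projection is $\Theta_h\Sigma J'(J\Sigma J')^{-1}$. Hence $\|a_*-\theta_\tau\|\le C\rho_1^p$.

(iii) Lemma A-1 and (2) give $L^p(a(G))\le Cr$. By (i) and (ii), the square roots of the two losses differ by at most $C\sqrt n\,(nT)^{-2}$. Finally, $r\le n$. ∎

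**Lemma A-3.** *For $G,G^\circ\in\mathcal G$,*
$$[B(G^\circ)-B(G)]\,\Omega(G^\circ)=E(G)G^\circ S'=E(G)(G^\circ-G)S'.$$
*Consequently, $\|B(G^\circ)-B(G)\|\le C\|G^\circ-G\|$.*

**Proof.** The first equality follows from the definitions and the second from $E(G)GS'=0$. Then apply Lemma A-1. ∎

**Lemma A-4.** *Let Assumptions 1 and 2 hold. Consider $T'$ consecutive windows of any common length at most $\ell$. With probability at least $1-(nT)^{-5}$, their sample second moment matrix differs from its mean in operator norm by at most*
$$4\nu\sqrt{n\ell^2/T'}+8\nu\,n\ell^2/T'.$$

**Proof.** For a unit vector $a$, the quadratic form of the sample matrix is $\|\mathbf A\mathbf y\|^2/T'$. Here $\mathbf A$ has $T'$ rows, each a shifted copy of $a'$. Thus $\|\mathbf A\|^2\le\ell$ and $\|\mathbf A\|_F^2=T'$. The matrix $M=\mathbf A'\mathbf A/T'$ satisfies $\|M\|\le\ell/T'$ and $\|M\|_F^2\le\ell/T'$.

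Apply Assumption 2 with $x=4n\ell$ to each point of a $1/4$-net of the sphere with at most $9^{n\ell}$ points. The operator norm is at most twice the maximum over the net. The failure probability is at most $2\cdot9^{n\ell}e^{-4n\ell}\le e^{-n\ell}\le(nT)^{-5}$. ∎

**Gaussian Processes.** Under Assumption 1(i), a Gaussian process satisfies Assumptions 1(iii) and 2 with $\nu=2\kappa$; the latter is the chi-square tail bound of Laurent and Massart (2000), which holds for weights of either sign. The squared canonical correlations between past and future at gap $j$ sum to at most $x=\kappa^4n\rho^{2j}/(1-\rho^2)^2$. If $x\le1/2$, their mutual information is at most $x$. Pinsker's inequality then gives $\beta(j)\le\sqrt{2x}$, a bound that is trivial for $x>1/2$. So Assumption 1(ii) holds for a suitable $\nu$.

### A.2 Proofs for Section 3

**Proof of Theorem 1.** The function $MSE_\tau(A;G)$ is linear in $G$ and is minimized in $A$ at $B_\tau(G)$, which is smooth in $G$. Write $B_\tau^\circ=B_\tau(G^\circ)$. By the envelope theorem, the derivative of $\Psi$ at $G^\circ$ in the direction $G_*-G^\circ$ is
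$$\sum_\tau\mu_\tau\big[MSE_\tau(B_\tau^\circ;G_*)-MSE_\tau(A_\tau;G_*)\big]-\Psi(G^\circ).$$
It is nonpositive, because $\mathcal G$ is convex and contains $G_*$.

The bracket equals $L_\tau^p(B_\tau^\circ)-L_\tau^p(A_\tau)$. Moreover,
$$\Psi(G^\circ)=-\sum_\tau\mu_\tau\operatorname{tr}\big[W(A_\tau-B_\tau^\circ)\Omega_\tau(G^\circ)(A_\tau-B_\tau^\circ)'\big]\le-\frac1\kappa\sum_\tau\mu_\tau\|A_\tau-B_\tau^\circ\|_W^2.$$
By Pythagoras' theorem, $L_\tau^p(A_\tau)\le L_\tau(A_\tau)$. By Lemma A-2, $L_\tau(\Phi^\circ)\le L_\tau^p(B_\tau^\circ)+C/T^2$ and
$$\|A_\tau-B_\tau^\circ\|_W^2\ge\tfrac12\|A_\tau-A_\tau(\Phi^\circ)\|_W^2-C/T^2.$$
Combining these inequalities proves the theorem. ∎

For the remaining results, define $m_k(G)=\operatorname{tr}[M_k(G)G_*]$. By Lemma A-3,
$$m_k(G)=\big\langle\Delta_k(G),\ (B_*-B(G))\,\Omega_*\Lambda(G)'\big\rangle_W.\tag{A.1}$$
In the *independent experiment*, the $N$ retained validation blocks are replaced by copies that are independent of one another and of the training sample.

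**Lemma A-5.** *In the independent experiment, condition on the training sample. Suppose that $G_*\in\mathcal C$, that all $\sigma_\tau^2\ge1/\ell$, and that*
$$\mathbb E\big(\operatorname{tr}[M_k(G)\hat G_1]\big)^2\le\sigma_{\tau(k)}^2D_k(G)\qquad\text{for all }k\text{ and all }G\in\mathcal C.\tag{A.2}$$
*Then for every $k$,*
$$\mathbb E\Big[2m_k(G^\dagger)-\frac{D_k(G^\dagger)}{2\kappa}\Big]\le C\,\frac{\sigma_{\tau(k)}^2\,\ell\log(eK)}{T_v}.$$

**Proof.** *Step 1: the inner loop.* By Lemma A-1, $\|M_k(G)\|_F\le C\sqrt{D_k(G)}$. Since $x/(1+x^2/2)\le1$,
$$\frac{\eta_k\|M_k(G)\|_F}{1+v_k(G)}\le\frac C{\sigma_\tau}\le C\sqrt\ell.$$
Hence $\|V_i(G)\|_F^2\le C\ell$, however large the benchmarks are.

Now use the online gradient argument of Zinkevich (2003). The projection $\Pi$ is nonexpansive and fixes $G_*$. By (3), $\operatorname{tr}[V_i(G)G]=0$. Therefore
$$\|G_{i,j+1}-G_*\|_F^2\le\|G_{i,j}-G_*\|_F^2-\frac2T\operatorname{tr}[V_i(G_{i,j})G_*]+\frac{C\ell}{T^2}.$$
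Sum over $j$, and use $\|G_{i,1}-G_*\|_F^2\le\kappa^2n\ell$ and $N'=nT^2$. This gives
$$\frac1{N'}\sum_j\operatorname{tr}[V_i(G_{i,j})G_*]\le\frac{C\ell}T\le\frac CN.\tag{A.3}$$

*Step 2: the total weight.* Let $\mathbb E_i$ condition on the blocks before block $i$. The $w_{k,i}$ and $G_{i,j}$ are then fixed. For $G=G_{i,j}$, the variable $x=\eta_k\operatorname{tr}[M_k(G)\hat G_i]$ has mean $\eta_km_k(G)$, and $\mathbb E_ix^2/2\le v_k(G)$ by (A.2). Hence
$$\mathbb E_i\frac{\varphi(x)}{1+v_k(G)}\le1+\frac{\eta_km_k(G)}{1+v_k(G)}.$$
Average over $j$, multiply by $w_{k,i}$, sum over $k$, and apply (A.3):
$$\mathbb E_i\sum_kw_{k,i+1}\le\Big(1+\frac CN\Big)\sum_kw_{k,i}.$$
The weights are positive because $\varphi\ge1/2$. By Jensen's inequality, $\mathbb E\log w_{k,N+1}\le C$ for each $k$.

*Step 3: a single weight.* Since $\varphi(x)\varphi(-x)=1+x^4/4\ge1$, we have $\log\varphi(x)\ge-\log\varphi(-x)\ge x-x^2/2$. Thus
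$$\mathbb E_i\log\frac{\varphi(x)}{1+v_k(G)}\ge\eta_km_k(G)-2v_k(G).$$
By concavity of the logarithm in the update,
$$C\ge\mathbb E\log w_{k,N+1}\ge-\log K+N\,\mathbb E\big[\eta_km_k(G^\dagger)-2v_k(G^\dagger)\big].$$
Finally, $2v_k=\eta_kD_k/(4\kappa)$ and $N\ge T_v/(6\ell)$. Dividing by $N\eta_k/2$ proves the claim. ∎

**From Tests to Losses.** For a forecasting task, expanding the square and using (A.1) gives
$$L^p(a(G))-L^p(A_k)=2m_k(G)-\operatorname{tr}[W\Delta_k\Omega_*\Delta_k']\le2m_k(G)-D_k(G)/\kappa.\tag{A.4}$$
For an IRF task, (A.1) reads $m_k(G)=\langle\Delta_k,\ a_*-a(G)+\xi(G)\rangle_W$, where
$$\xi(G)=(B_*-B(G))\,(\Omega_*-\Omega(G))\,\Omega(G)^{-1}\tilde\Xi.$$
By Lemma A-3 and (2), $\|\xi(G)\|_W^2\le Cr\|G-G_*\|^4$. Hence
$$\begin{aligned}L^p(a(G))-L^p(A_k)&=2m_k(G)-D_k(G)-2\langle\Delta_k,\xi(G)\rangle_W\\&\le2m_k(G)-\tfrac12D_k(G)+Cr\|G-G_*\|^4.\end{aligned}\tag{A.5}$$

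**From the Independent Experiment to the Data.** Detach the blocks one at a time, starting with the last. The joint laws of the training sample and the blocks in the two experiments then differ in total variation by at most $N\beta(\ell+1)\le\nu(nT)^{-4}$. By Lemma A-2(iii), the loss of either output VAR is at most $C_2n$. So its risk differs across experiments by at most $C/T^2$. The law of the benchmarks is the same in both.

Lemma A-2 also allows $L^p(a(G))$ to be replaced by $L(\Phi(G))$, and $\min\{L^p(A_k),C_2r\}$ by $\min\{L(A_k),C_2r\}$. Each replacement costs at most $C/T^2$. All these errors are absorbed by the stated bounds.

It therefore suffices to compare $\mathbb EL^p(a(G^\dagger))$ and $\mathbb EL^p(a(\bar G))$ with $\mathbb E\min\{\min_kL^p(A_k),C_2r\}$ in the independent experiment. This proves Theorems 2 and 3 in a slightly stronger form:
$$\mathcal R_\tau^*\ \text{ may be replaced by }\ \mathbb E\min\{L_\tau^*,C_2r_\tau\}.\tag{A.6}$$

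**Proof of Theorem 2.** For any matrix $Q$, Minkowski's inequality and Assumption 1(iii) give $(\mathbb E\|QY_t\|^4)^{1/2}\le\nu\|Q\|_F^2$. By Jensen's inequality over windows and Cauchy–Schwarz,
$$\mathbb E\big(\operatorname{tr}[M_k\hat G_1]\big)^2\le\mathbb E(Y_t'M_kY_t)^2\le\nu^2\|E(G)\|_W^2\,\|\Delta_k\|_W^2\le CrD_k.$$
So (A.2) holds for $C_1$ large enough. Lemma A-5 and (A.4) give, for every benchmark of the task,
$$\mathbb E\big[L^p(a(G^\dagger))\mid\text{training sample}\big]\le L^p(A_k)+Cr\ell\log(eK)/T_v.$$
The left side is also at most $C_2r$. Minimize over $k$ and take expectations. ∎

**Proof of Theorem 3.** Since $\delta\le1$, the training sample contains at least $T_0/2$ windows. By Lemma A-4, $\|\tilde G-G_*\|\le22\nu\delta$ with probability at least $1-(nT)^{-5}$. The complementary event contributes at most $C/T^2$ to the risk. On the event itself, $G_*\in\mathcal C$ and $\|G-G_*\|\le44\nu\delta$ for all $G\in\mathcal C$.

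(i) I verify (A.2). By (A.1), (2), and Lemma A-3, the squared mean satisfies $m_k(G)^2\le Cr\delta^2D_k(G)$.

For the variance, stack the observations of the block in $\mathbf y$. Let $\mathbf E\mathbf y$ stack the $\ell$ residuals $E(G)Y_t$, and let $\mathbf D\mathbf y$ stack the $\ell$ vectors $\Delta_k\Lambda Z_t$. Then
$$\operatorname{tr}[M_k\hat G_1]=\mathbf y'\mathbf M\mathbf y,\qquad\mathbf M=\ell^{-1}\mathbf E'(I\otimes W)\mathbf D.$$
The matrix $\mathbf E$ is block Toeplitz, and its block norms are summable by Lemma A-1. Thus $\|\mathbf E\|\le C$. Also,
$$\|(I\otimes W^{1/2})\mathbf D\|_F^2=\ell\|\Delta_k\Lambda\|_W^2\le\ell\kappa^2D_k.$$
Hence $\|\mathbf M\|_F^2\le CD_k/\ell$. Integrating the tail bound in Assumption 2 gives $\operatorname{Var}(\mathbf y'\mathbf M\mathbf y)\le C\|\mathbf M\|_F^2$.

So (A.2) holds with $\sigma_\tau^2=C_1(\ell^{-1}+r\delta^2)$. Combine Lemma A-5 with (A.4) or (A.5), and conclude as in the proof of Theorem 2.

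(ii) The set $\mathcal C$ always has operator norm diameter at most $44\nu\delta$, and it contains $\bar G$. By Lemma A-3,
$$B(G_{i,j})-B(\bar G)=E(\bar G)(G_{i,j}-\bar G)S'\,\Omega(G_{i,j})^{-1}.$$
Replacing $\Omega(G_{i,j})^{-1}$ by $\Omega(\bar G)^{-1}$ changes the right side by at most $C\delta^2$ in norm. After this replacement, it averages to zero over $(i,j)$. So $B(\bar G)$ is within $C\delta^2$ of the average of the $B(G_{i,j})$. By (2) and the convexity of $L^p$,
$$L^p(a(\bar G))^{1/2}\le\Big(\frac1{NN'}\sum_{i,j}L^p(a(G_{i,j}))\Big)^{1/2}+C\sqrt r\,\delta^2.$$
Take $L^2$ norms and use the bound obtained in (i). ∎

**Proof of Corollary 1.** Let $\varepsilon=T_v/T\le n^{-1/2}$. Under the stated conditions, $\ell\le C\log T$, $T_v\ge3\ell$, and $\ell\delta^2\le C$. Moreover, $\delta$ can be made as small as needed by the choice of $c$.

Each regression in the menu uses the second moments of windows of length at most $H+q$. The full sample has $T_v$ more such windows than the training sample. The full-sample moment matrix minus the training matrix equals a weight of at most $C\varepsilon$ times the difference between the matrices for the new and the old windows.

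Apply Lemma A-4 to both groups, for each of the finitely many window lengths. With probability at least $1-C(nT)^{-5}$, all these differences have norm at most
$$C\varepsilon\Big(\sqrt{n\ell^2/T_v}+n\ell^2/T_v+\delta\Big)\le C(\sqrt\varepsilon\,\delta+\delta^2).$$
On the same event, all the matrices $\hat C$ are bounded and all $\hat\Omega\succeq(2\kappa)^{-1}I$.

On this set, (4) is bounded and Lipschitz in $(\hat C,\hat\Omega)$, uniformly in $\lambda P$, because $\|(\hat\Omega+\lambda P)^{-1}\|\le2\kappa$. Iterating at most $H$ times preserves both properties. By (2), the root losses of the training-sample and full-sample versions of every estimator differ by at most $C\sqrt r(\sqrt\varepsilon\,\delta+\delta^2)$.

The truncation in (A.6) makes the complementary event negligible. Theorem 3(ii) then gives
$$\mathcal R_\tau(\bar\Phi)^{1/2}\le(\mathcal R_\tau^{\rm or})^{1/2}+C\big(b_\tau+r\varepsilon\delta^2+r\delta^4\big)^{1/2}.$$
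Finally, $b_\tau\le Cr\sqrt n\log T/T$, $\varepsilon\delta^2\le C\sqrt n\log^2T/T$, and $\delta^2\le Cn\log^2T/T$. ∎

### A.3 Proofs for Section 4

Every process below is a Gaussian moving average of order at most two. Its transfer function is within $1/2$ of the identity in operator norm, and $\|\Gamma_j\|\le1$ for $j=1,2$. Its spectral density therefore lies between $I/4$ and $9I/4$, and $\beta(j)=0$ for $j\ge3$. Each is also a VAR of order at most two with $\Sigma=I$, so it belongs to $\mathcal P$. Any randomization used by the estimator is treated as part of the data.

**Proof of Theorem 4(i).** Let $s^2=\log(n-1)/T\le1/4$. Under $\mathbb P_0$, let $y_t=u_t$ be i.i.d. $N(0,I)$. Under $\mathbb P_k$, $k=2,\ldots,n$, let $y_t=s\,e_ke_1'y_{t-1}+u_t$.

All tasks have $h=1$. Task 0 has $W=I$ and the zero forecast as benchmark. Task $k$ has $W=e_ke_k'$ and the benchmark forecast $s\,e_ke_1'y_t$. Each benchmark has zero loss under its own DGP.

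Let $b_k$ be the $(k,1)$ entry of the first lag matrix of $\hat\Phi$. Under all these DGPs, $y_{1t}$ has unit variance and is independent of the other regressors. So the regret on task $k$ under $\mathbb P_k$ is at least $\mathbb E_k(b_k-s)^2$. The regret on task 0 under $\mathbb P_0$ is at least $\sum_k\mathbb E_0b_k^2$.

If $\mathbb E_k(b_k-s)^2>s^2/8$ for some $k$, the claim holds. Otherwise, Markov's inequality gives $\mathbb P_k(b_k\ge s/2)\ge1/2$ for every $k$. The Kullback–Leibler divergence of the sample satisfies $KL(\mathbb P_k\|\mathbb P_0)\le Ts^2/2$. By data processing,
$$\tfrac12\log\frac1{\mathbb P_0(b_k\ge s/2)}-\log2\le\frac{Ts^2}2.$$
Thus $\mathbb P_0(b_k\ge s/2)\ge1/(4(n-1))$, and $\sum_k\mathbb E_0b_k^2\ge s^2/16$. ∎

**Proof of Theorem 4(ii).** *Step 1: DGP and tasks.* Let $d=n-1$ and $y_t=(z_t,x_t')'$. Let $x_t\sim N(0,I_d)$ and $\epsilon_t\sim N(0,1)$ be independent i.i.d. sequences, and set
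$$z_t=\epsilon_t+\psi'(x_{t-1}+x_{t-2}).$$
Both tasks have $h=1$ and $W=e_1e_1'$. The IRF task has $J=I$ and $\Xi=e_1$. Its target is zero, and so is its benchmark.

Let $b$ be the $(1,1)$ entry of the first lag matrix of $\hat\Phi$. The IRF loss of the VAR is $b^2$. The same $b$ is the coefficient on $z_t$ in its forecast of $z_{t+1}$.

*Step 2: the prior.* Put $\gamma^2=1/(16\max\{d,T\})$ and $\bar s=d\gamma^2=\min\{1,d/T\}/16$. Draw the coordinates of $\psi$ independently from $N(0,\gamma^2)$ conditioned on $[-\gamma,\gamma]$. Then $\|\psi\|^2\le\bar s\le1/16$. Also $\mathbb E\|\psi\|^2\ge\bar s/4$, because a standard normal conditioned on $[-1,1]$ has variance above $0.29$. From now on, expectations include the prior.

Let $\mathcal F_0$ be generated by $x_1,\ldots,x_{T_0}$ and $z_3,\ldots,z_{T_0}$. Let $\mathcal F$ be generated by $x_{-1},\ldots,x_T$ and $z_1,\ldots,z_T$. Define
$$\psi_0=\mathbb E[\psi|\mathcal F_0],\qquad\bar\psi=\mathbb E[\psi|\mathcal F],\qquad s_0=\mathbb E\|\psi-\psi_0\|^2,\qquad s=\mathbb E\big[\|\psi-\bar\psi\|^2\,\big|\,\mathcal F\big].$$
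Here $s_0$ is a constant, $s\le\bar s$, and $\mathbb Es=s_0-g$ with $g=\mathbb E\|\bar\psi-\psi_0\|^2$.

*Step 3: what the data reveal.* The prior and the posterior given $\mathcal F_0$ have densities proportional to $\exp\{-\|\psi\|^2/(2\gamma^2)-f(\psi)\}$, with $f$ convex and possibly infinite. Any such law $\pi$ has covariance at most $\gamma^2I$ (Brascamp and Lieb, 1976).

Exponential tilts of $\pi$ have the same form. Hence $\log\mathbb E_\pi e^{u'(\psi-\mathbb E_\pi\psi)}\le\gamma^2\|u\|^2/2$ for all $u$. The variational formula for relative entropy then gives, for any law $\pi'$,
$$\|\mathbb E_{\pi'}\psi-\mathbb E_\pi\psi\|^2\le2\gamma^2KL(\pi'\|\pi).$$
Apply this to a posterior before and after observing $j$ more values of $z_t$, together with the $x$'s that enter them. The expected divergence is the conditional mutual information between $\psi$ and the new data. It is at most the expected divergence of the law of the new data from its law under $\psi=0$, which equals
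$$\tfrac12\sum_{t\text{ new}}\mathbb E\big(\psi'(x_{t-1}+x_{t-2})\big)^2=j\,\mathbb E\|\psi\|^2.$$

From the prior to $\mathcal F_0$ we have $j\le T$, so $\mathbb E\|\psi_0\|^2\le2\gamma^2T\,\mathbb E\|\psi\|^2\le\mathbb E\|\psi\|^2/8$. Therefore
$$\bar s/5\le s_0\le\bar s.$$
From $\mathcal F_0$ to $\mathcal F$ we have $j\le T_v+2$. Since $d\ge800(T_v+2)$,
$$g\le\frac{2\bar s^2(T_v+2)}d\le\frac{s_0^2}{16}.$$

*Step 4: the forecasting benchmark.* In the independent copy used for evaluation, define $\zeta_t(u)=z_t-u'(x_{t-1}+x_{t-2})$. Given $\psi$ and $u$, this process has variance $1+2\|\psi-u\|^2$, first autocovariance $\|\psi-u\|^2$, and no other autocovariances. The benchmark forecast of $z_{t+1}$ is
$$\psi_0'(x_t+x_{t-1})+s_0\,\zeta_t(\psi_0).$$
It uses three lags and depends only on the training sample. Its error is $\zeta_{t+1}(\psi_0)-s_0\zeta_t(\psi_0)$. Its expected mean squared error is
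$$(1+2s_0)(1+s_0^2)-2s_0^2=1+2s_0-s_0^2+2s_0^3.$$

*Step 5: the forecast of the VAR.* Condition on $\mathcal F$, and write $\zeta_t=\zeta_t(\bar\psi)$. The forecast error of the VAR has the form
$$\zeta_{t+1}-b\zeta_t-\sum_{j\ge1}b_j\zeta_{t-j}-(\text{a linear function of the }x\text{'s}).$$
Averaged over the posterior, $\zeta$ is uncorrelated with $x$ at all leads and lags, because $\mathbb E[\psi-\bar\psi|\mathcal F]=0$. Dropping the last term can therefore only lower the mean squared error.

Averaged over the posterior, $\zeta$ also has the autocovariances $(1+2s,s)$ of an invertible MA(1). Let $\vartheta$ be its coefficient and $\varsigma^2$ its innovation variance. Then $\varsigma^2(1+\vartheta^2)=1+2s$ and $\varsigma^2\vartheta=s$. Its spectral density is at least one, so $\varsigma^2\ge1$.

The first two innovations of the MA(1) enter the error with coefficients $1$ and $\vartheta-b$. The mean squared error is thus at least
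$$\varsigma^2\big(1+(\vartheta-b)^2\big)\ge1+2s-2bs+b^2.$$

*Step 6: conclusion.* Let $\mathcal E_F$ and $\mathcal E_I$ be the forecasting and IRF regrets, averaged over the prior. If either is infinite there is nothing to prove. Otherwise $\mathcal E_I=\mathbb Eb^2$, and Steps 4 and 5 give
$$\begin{aligned}\mathcal E_F+9\mathcal E_I&\ge s_0^2-2s_0^3-2g+\mathbb E[10b^2-2bs]\\&\ge s_0^2-2s_0^3-2g-\tfrac1{10}\mathbb Es^2.\end{aligned}$$
Now $\mathbb Es^2\le\bar s\,s_0\le5s_0^2$, $2s_0^3\le s_0^2/8$, and $2g\le s_0^2/8$. Hence
$$\mathcal E_F+9\mathcal E_I\ge s_0^2/4\ge\bar s^2/100.$$
One of the two average regrets is therefore at least $\bar s^2/1000$. Some $\psi$ in the support of the prior attains at least that regret. Since $\bar s=\min\{1,(n-1)/T\}/16$, the theorem follows. ∎
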